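\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\pa}{\mathfrak{p}_{1}}
\newcommand{\pb}{\mathfrak{p}_{2}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\heading}[2]{\begin{center}#1. \underline{\it\large #2}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1 :}}
\newcommand{\done}{\hspace*{1cm}$\square$\medskip}

\begin{document}
\begin{center}
{\bf A short proof of the freeness of dual Selmer groups\\
of elliptic curves with complex multiplication}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{5mm}

{\small {\it Abstract.} Let $E/F$ be an elliptic curve with complex
multiplication by the maximal order of an imaginary quadratic field
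$K$, and let $p=\pa\pb$ be a split prime of good reduction, $p\geq5$.
When $F(E_{p^{\infty}})$ is abelian over $K$, Saikia showed that the
dual of the $\pa^{\infty}$-Selmer group over this field is free, of an
explicit finite rank, over a one-variable Iwasawa algebra. We deduce
this from Gillard's theorem for a single $\Zp$-extension, by a count of
units modulo $p$ and a norm argument. The deduction needs no
Poitou-Tate duality, no theorem on finite or pseudo-null submodules, no
Kida formula and no structure theory of Iwasawa modules.}

\medskip
\noindent{\bf Acknowledgment}. Theorems 1 and 2 are due to A. Saikia
[Sa], whose notation is largely retained. The contribution of this note
is the proof. The sources of its ideas are named where they occur.

\heading{1}{Introduction}

Consider an imaginary quadratic field $K$ with ring of integers
$\mathcal{O}$, a number field $F\supset K$, and an elliptic curve $E/F$
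with complex multiplication by $\mathcal{O}$. Fix a prime $p\geq5$ which
splits in $K$, say $p\mathcal{O}=\pa\pb$, and above which $E$ has good
reduction. Let $\pi$ generate a positive power of $\pa$, so that
$\bar{\pi}$ generates the same power of $\pb$. To an algebraic extension
$L$ of $F$ one attaches the $\pa^{\infty}$-Selmer group and its
Pontrjagin dual,
\[\Sel(L)=\Ker\Big(H^{1}(L,E_{\pa^{\infty}})\longrightarrow
\prod_{v}H^{1}(L_{v},E)\Big),\qquad X(L)=\Hom\big(\Sel(L),\Qp/\Zp\big).\]
Here $L_{v}$ is the union of the completions at $v$ of the number fields
in $L$. The infinite places are complex and impose no condition, so
`prime' will always mean finite prime.

The group $\Sel(L)$ is an extension of the $\pa$-primary part of the
Tate-Shafarevich group by
$E(L)\otimes_{\mathcal{O}}K_{\pa}/\mathcal{O}_{\pa}$. We are concerned
with its Galois module structure when $L$ is the field
$F_{\infty}=F(E_{p^{\infty}})$.

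\heading{2}{Notation}

For an abelian group $B$, we write $B[p]$ and $B/p$ for the kernel and
cokernel of multiplication by $p$. Dimensions are taken over
$\mathbb{F}_{p}$. Put
\[L_{0}=F(E_{p}),\quad F_{0}=L_{0}(E_{\pa^{\infty}}),\quad
L_{\infty}=L_{0}(E_{\pb^{\infty}}),\quad
\Gamma=\Gal(F_{\infty}/F_{0}).\]
The Weil pairing gives $\mu_{p}\subset L_{0}$ and
$\mu_{p^{\infty}}\subset F_{\infty}=F_{0}L_{\infty}$. We recall two
standard facts.

\medskip
\noindent(i) {\it $F_{0}/L_{0}$ and $F_{\infty}/F_{0}$ are
$\Zp$-extensions, ramified exactly at the primes above $\pa$ and $\pb$
respectively.} Indeed, $\Gal(F_{0}/L_{0})$ and $\Gal(L_{\infty}/L_{0})$
embed in $1+p\Zp$, so these extensions are unramified outside $p$. By
good reduction, the first is unramified above $\pb$ and the second above
$\pa$. Every prime above $p$ ramifies in their compositum, which
contains $\mu_{p^{\infty}}$.

\medskip
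\noindent(ii) {\it Every prime of $L_{0}$ has only finitely many primes
of $F_{0}$ above it.} Indeed, none splits completely, as $E$ has finite
torsion over each completion of $L_{0}$. Hence for $v\nmid\pa$ the field
$F_{0,v}$ is the unramified $\Zp$-extension of $L_{0,v}$, and it has no
nontrivial unramified $p$-extension.

\medskip
It follows that the decomposition group $\Gamma_{v}\subset\Gamma$ is
trivial for $v\nmid p$, and isomorphic to $\Zp$ for $v\mid\pb$. We fix a
topological generator $\gamma$ of $\Gamma$ and write
\[\Lambda=\Zp[[\Gamma]]=\Zp[[T]],\qquad T=\gamma-1.\]
Finally, let $A=E_{\pa^{\infty}}$, which is isomorphic to $\Qp/\Zp$ as a
group. If a field $L$ contains $F_{0}$, its absolute Galois group
$G_{L}$ acts trivially on $A$, and we put
\[H(L)=H^{1}(L,A)=\Hom(G_{L},A).\]
The image of $x\in H(L)$ in $H(L_{v})$ is written $x_{v}$. We identify
$A[p]$ with $\mu_{p}$ once and for all, so that $H(L)[p]=L^{\times}/p$
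by Kummer theory.

\heading{3}{Statement of results}

As in [Sa], we assume

\medskip
\noindent({\bf Hyp}) $F_{\infty}$ is an abelian extension of $K$.

\medskip
\noindent Write $\lambda_{0}$ for the $\Zp$-rank of $X(F_{0})$, and $r$
for the number of primes of $F_{0}$ dividing $\pb$.

\stmt{Theorem 1} {\it The $\Lambda$-module $X(F_{\infty})$ is finitely
generated.}

\stmt{Theorem 2} {\it There is an isomorphism of $\Lambda$-modules
$X(F_{\infty})\simeq\Lambda^{\lambda_{0}+r-1}$.}

\medskip
The proof in [Sa] works over every layer of $F_{\infty}/F_{0}$. On each
layer it uses Gillard's theorem [Gi], Greenberg's theorem on finite
submodules [Gr] and the Cassels-Poitou-Tate sequence. It then finds the
growth of the $\lambda$-invariants from Herbrand quotients, following
Hachimori and Matsuno [H-M] and using deeply ramified fields [C-G], and
it concludes by the structure theory of $\Lambda$-modules. Growth
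formulas of this kind were also obtained by Wingberg [Wi 2] and Michel
[Mic], and by Kataoka [Ka] using Selmer complexes.

Of these ingredients we keep Gillard's theorem, for the field $F_{0}$
alone. Apart from it we use classical class field theory and, to
describe the local conditions, Tate local duality. The main step is
section 5, where one argument modulo $p$ does the work of both the
Cassels-Poitou-Tate sequence and Greenberg's theorem. We then pass
directly from $F_{0}$ to $F_{\infty}$.

\heading{4}{The Selmer group as a group of characters}

The three results of this section are well known. The first goes back to
Coates [Co].

\stmt{Lemma 3} {\it For $L=F_{0}$ and for $L=F_{\infty}$,}
\[\Sel(L)=\{x\in H(L)\;:\;x_{v}=0\ \mbox{ for all } v\nmid\pa\}.\]

\noindent{\bf Proof :} Let $M$ run over the finite extensions of
$L_{0,v}$ in $L_{v}$. If $v\nmid\pa$, then $\pi$ is bijective on a
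submodule of finite index in $E(M)$. So the kernel
$E(M)\otimes_{\mathcal{O}}K_{\pa}/\mathcal{O}_{\pa}$ of
$H^{1}(M,A)\rightarrow H^{1}(M,E)$ is zero, and the Selmer condition at
$v$ reads $x_{v}=0$.

Let $v\mid\pa$. The dual of an endomorphism of $E$ is its complex
conjugate. Hence by Tate local duality ([Mil], Ch.~I, \S3) the
$\pa$-torsion of $H^{1}(M,E)$ is dual to $E(M)/\pb E(M)$, restriction
being dual to the norm. As $\bar{\pi}$ is bijective on the formal group,
this quotient equals $\tilde{E}(\kappa)/\pb\tilde{E}(\kappa)$, where
$\tilde{E}$ is the reduced curve and $\kappa$ the residue field of $M$.
By (i), $L_{v}$ contains a finite Galois extension $M'/M$ whose
ramification index is divisible by $p$. Inertia acts trivially on
$\tilde{E}$, so every norm from $E(M')$ reduces into
$p\tilde{E}(\kappa)$. Therefore the $\pa$-torsion of $H^{1}(M,E)$ dies
over $M'$. Thus $H^{1}(L_{v},E)$ has no $\pa$-torsion, and there is no
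condition at $v$. \done

Let $K_{\infty}$ be the $\Zp$-extension of $K$ unramified outside $\pa$.
Gillard's theorem ([Gi]; see also theorem 1.1 of [O-V]) says the
following. {\it If $K'$ is a finite abelian extension of $K$, the Galois
group over $K'K_{\infty}$ of its maximal abelian pro-$p$ extension
unramified outside $\pa$ is a finitely generated $\Zp$-module.} In other
words, this Iwasawa module, which is torsion by Brumer's case of
Leopoldt's conjecture, has $\mu$-invariant zero.

\stmt{Proposition 4} {\it Under (Hyp), the group $\Sel(F_{0})[p]$ is
finite.}

\stmt{Proof} The abelian group $\Gal(F_{0}/K)$ has an open subgroup
isomorphic to $\Zp$, so its quotient by torsion is isomorphic to $\Zp$.
The inertia groups outside $\pa$ are finite by (i), so this quotient is
$\Gal(K_{\infty}/K)$. Then $L_{0}K_{\infty}$ is an infinite subextension
of $F_{0}/L_{0}$, whence $F_{0}=L_{0}K_{\infty}$. By lemma 3, the
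elements of $\Sel(F_{0})$ are characters unramified outside $\pa$. Now
apply Gillard's theorem with $K'=L_{0}$. \done

\stmt{Lemma 5} {\it The group $H(F_{0})$ is divisible, and
$H^{2}(F_{0},A)=0$.}

\stmt{Proof} (Compare [Se], Ch.~II, \S3.3.) An element of
$H^{2}(F_{0},\mu_{p})$ comes from a Brauer class killed by $p$ over a
finite layer of $F_{0}/L_{0}$. By (ii), its finitely many non-zero local
invariants vanish over a higher layer, and then so does the class. Hence
$H^{2}(F_{0},A[p])=0$. The cohomology sequence of
$0\rightarrow A[p]\rightarrow A\stackrel{p}{\rightarrow}A\rightarrow0$
shows that $p$ is surjective on $H(F_{0})$ and injective on
$H^{2}(F_{0},A)$. Both are $p$-primary torsion groups. \done

\heading{5}{The main proposition}

An element $x$ of $H(F_{0})$ or $H(F_{\infty})$ is the restriction of a
character of finite order over a number field. So by (ii) it is
unramified, and hence locally zero, away from finitely many primes of
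$F_{0}$. In particular we have a map
\[\phi:H(F_{0})\longrightarrow P=\bigoplus_{v\nmid\pa}H(F_{0,v}),
\qquad x\longmapsto(x_{v}),\]
whose kernel is $\Sel(F_{0})$ by lemma 3.

\stmt{Proposition 6} {\it The map $\phi$ is surjective, and
$\Sel(F_{0})\simeq(\Qp/\Zp)^{\lambda_{0}}$.}

\medskip
This corresponds to propositions 3 and 4 of [Sa] for the bottom layer;
the underlying non-abelian Galois group was studied by Wingberg [Wi 1].
Both assertions will follow once we know that $\phi$ is surjective on
$p$-torsion, and this is a question about multiplicative groups of
number fields.

Let $k_{m}$ be the layer of degree $p^{m}$ in $F_{0}/L_{0}$, and let
$I_{m}$ be its group of fractional ideals prime to $p$. Localization
above $\pb$ and the valuations outside $p$ give a map
\[\phi_{m}:k_{m}^{\times}/p\longrightarrow U_{m}\oplus I_{m}/p,
\qquad\mbox{where}\quad U_{m}=\bigoplus_{v\mid\pb}k_{m,v}^{\times}/p.\]
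By (ii), primes are finitely decomposed in $F_{0}$, and for $v\nmid p$
every unit of $F_{0,v}$ is a $p$-th power. Kummer theory therefore
identifies the direct limit of the $\phi_{m}$ with
\begin{equation}\label{modp}
\phi:H(F_{0})[p]\longrightarrow P[p].
\end{equation}
Let $C_{m}$ be the cokernel of $\phi_{m}$. We show that
$\varinjlim C_{m}=0$ by combining two old devices. Lemma 7 is the count
behind Leopoldt's reflection theorem; Kleine [Kl] has used reflection in
a similar spirit to derive the weak Leopoldt conjecture from $\mu=0$.
Lemma 8 adapts a familiar argument on class groups of bounded $p$-rank
in a $\Zp$-extension.

\stmt{Lemma 7} {\it The dimension of $C_{m}$ is bounded independently of
$m$.}

\stmt{Proof} Put $d=[k_{m}:K]$ and $R=\mathcal{O}_{k_{m}}[1/p]$, and let
$\Cl$ be the class group of $R$. The map
$k_{m}^{\times}/p\rightarrow I_{m}/p$ has cokernel $\Cl/p$. Its kernel
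$V$ fits into the exact sequences
\begin{gather*}
0\longrightarrow R^{\times}/p\longrightarrow V\longrightarrow\Cl[p]
\longrightarrow0,\\
0\longrightarrow\Ker(\phi_{m})\longrightarrow V\longrightarrow U_{m}
\longrightarrow C_{m}\longrightarrow\Cl/p\longrightarrow0.
\end{gather*}
By Dirichlet's theorem $R^{\times}$ is finitely generated of rank at
least $d-1$, and it contains $\mu_{p}$. As $\Cl$ is finite, the first
sequence gives $\dim V\geq d+\dim\Cl/p$. For $v\mid\pb$ we have
$\dim k_{m,v}^{\times}/p=[k_{m,v}:\Qp]+2$. There are at most $r$ such
primes, and their degrees add up to $d$ because $K_{\pb}=\Qp$. So
$\dim U_{m}\leq d+2r$, and the second sequence gives
\[\dim C_{m}\leq\dim\Ker(\phi_{m})+2r.\]
Finally, the map $k_{m}^{\times}/p\rightarrow F_{0}^{\times}/p$ has
kernel $\Hom(\Gal(F_{0}/k_{m}),\mu_{p})$, of order $p$. It sends
$\Ker(\phi_{m})$ into $\Sel(F_{0})[p]$, which is finite by proposition
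4. \done

\stmt{Lemma 8} {\it The natural map $i:C_{m}\rightarrow C_{m+1}$ is zero
for all large $m$.}

\stmt{Proof} Let $J_{m}$ be the id\`ele group of $k_{m}$. Let $W_{m}$
consist of the id\`eles which are $1$ above $\pb$, units at the primes
outside $p$, and arbitrary above $\pa$ and at infinity. Then
\[C_{m}=J_{m}/k_{m}^{\times}J_{m}^{p}W_{m}.\]
So the norm induces a map $N:C_{m+1}\rightarrow C_{m}$, and
$N\circ i=p=0$.

For large $m$, some prime $v\mid\pa$ is totally ramified in
$k_{m+1}/k_{m}$. By the reciprocity law, the subgroup
$k_{m,v}^{\times}$ of $W_{m}$ then maps onto
$J_{m}/k_{m}^{\times}NJ_{m+1}\simeq\Gal(k_{m+1}/k_{m})$. Hence
$N:C_{m+1}\rightarrow C_{m}$ is surjective. Thus $\dim C_{m}$ is
eventually non-decreasing, and by lemma 7 it is eventually constant.
From then on $N$ is bijective, and $N\circ i=0$ forces $i=0$. \done

\stmt{Proof of proposition 6} By lemma 8, the map (\ref{modp}) is
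surjective. By lemma 5, $H(F_{0})$ is divisible.

Let $y\in P$. By induction on the order of $y$, we may assume that $py$
is in the image of $\phi$, and so write $py=\phi(px)$. Then $y-\phi(x)$
lies in $P[p]$, hence in the image of $\phi$. So $\phi$ is surjective.

Let $s\in\Sel(F_{0})$, and write $s=px$ with $x\in H(F_{0})$. Then
$\phi(x)\in P[p]$, so $\phi(x)=\phi(x')$ for some $x'$ with $px'=0$. Now
$x-x'\in\Sel(F_{0})$ and $s=p(x-x')$. Thus $\Sel(F_{0})$ is divisible.
By proposition 4 it is a finite sum of copies of $\Qp/\Zp$, and their
number is $\lambda_{0}$ by definition. \done

\heading{6}{Passage from $F_{0}$ to $F_{\infty}$}

The rest of the argument is formal, and follows the usual pattern of
descent in Iwasawa theory (see [C-S]). Since $\Gamma$ has cohomological
dimension 1, the Hochschild-Serre spectral sequence gives an exact
sequence
\begin{equation}\label{global}
0\longrightarrow\Hom(\Gamma,A)\longrightarrow H(F_{0})
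\stackrel{\res}{\longrightarrow}H(F_{\infty})
\stackrel{\gamma-1}{\longrightarrow}H(F_{\infty})\longrightarrow0.
\end{equation}
Here the cokernel of $\gamma-1$ is $H^{1}(\Gamma,H(F_{\infty}))$, which
embeds in $H^{2}(F_{0},A)$ and so vanishes by lemma 5. Likewise, for a
prime $w$ of $F_{\infty}$ above a prime $v$ of $F_{0}$, we have an exact
sequence
\begin{equation}\label{local}
0\longrightarrow\Hom(\Gamma_{v},A)\longrightarrow H(F_{0,v})
\longrightarrow H(F_{\infty,w})^{\Gamma_{v}}\longrightarrow0.
\end{equation}

\stmt{Lemma 9}
$\Sel(F_{\infty})^{\Gamma}\simeq(\Qp/\Zp)^{\lambda_{0}+r-1}$.

\stmt{Proof} Let $D=\bigoplus_{v\nmid\pa}\Hom(\Gamma_{v},A)\subset P$.
Only the primes above $\pb$ contribute, and $D\simeq(\Qp/\Zp)^{r}$. By
lemma 3 and (\ref{local}), an element $y\in H(F_{0})$ restricts into
$\Sel(F_{\infty})$ if and only if $\phi(y)\in D$. So (\ref{global})
gives
\[\Sel(F_{\infty})^{\Gamma}\simeq\phi^{-1}(D)/\Hom(\Gamma,A).\]
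By proposition 6, $\phi^{-1}(D)$ is an extension of $D$ by
$(\Qp/\Zp)^{\lambda_{0}}$, and so is isomorphic to
$(\Qp/\Zp)^{\lambda_{0}+r}$. The lemma follows, since
$\Hom(\Gamma,A)\simeq\Qp/\Zp$. \done

\stmt{Lemma 10} $(\gamma-1)\Sel(F_{\infty})=\Sel(F_{\infty})$.

\stmt{Proof} Let $s\in\Sel(F_{\infty})$. By (\ref{global}),
$s=(\gamma-1)x$ for some $x\in H(F_{\infty})$. Each conjugate of $x$ has
the form $\gamma^{j}x$ with $j\geq0$, and so is congruent to $x$ modulo
$\Sel(F_{\infty})$. By lemma 3,
\begin{equation}\label{conj}
(\sigma x)_{w}=x_{w}\qquad\mbox{for all }\sigma\in\Gamma
\mbox{ and all }w\nmid\pa.
\end{equation}
Choose one prime $w$ above each prime $v\nmid\pa$ of $F_{0}$. By
(\ref{conj}), $x_{w}$ is fixed by $\Gamma_{v}$, so by (\ref{local}) it
is the restriction of some $y_{v}\in H(F_{0,v})$. For all but finitely
many $v$ we have $x_{w}=0$, and there we take $y_{v}=0$. Proposition 6
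provides $y\in H(F_{0})$ with $\phi(y)=(y_{v})$.

Replace $x$ by $x-\res(y)$. We still have $s=(\gamma-1)x$, and hence
(\ref{conj}), but now $x_{w}=0$ at the chosen primes. So all conjugates
of $x$ vanish at these primes; equivalently, $x$ vanishes at all their
conjugates. By lemma 3, $x\in\Sel(F_{\infty})$. \done

\heading{7}{Freeness and rank of $X(F_{\infty})$}

It remains to apply the standard criterion for a $\Lambda$-module to be
free (see [N-S-W], Ch.~V, \S3), whose short proof we repeat.

\stmt{Proof of theorems 1 and 2} Put $X=X(F_{\infty})$ and
$c=\lambda_{0}+r-1$. The duals of lemmas 9 and 10 say that
$X/TX\simeq\Zp^{c}$ and that $T$ is injective on $X$. By Nakayama's
lemma for compact modules, lifting a basis of $X/TX$ gives a surjection
$\Lambda^{c}\rightarrow X$. This proves theorem 1.

Let $Y$ be the kernel of this surjection. As $T$ is injective on $X$,
the snake lemma gives an exact sequence
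\[0\longrightarrow Y/TY\longrightarrow\Zp^{c}\longrightarrow X/TX
\longrightarrow0.\]
The map $\Zp^{c}\rightarrow X/TX$ is bijective by construction. So
$Y=TY$, and $Y=0$ by Nakayama's lemma. This proves theorem 2. \done

The hypothesis (Hyp) was used only for proposition 4. Both theorems
therefore hold for every $F\supset K$ such that $\Sel(F_{0})[p]$ is
finite. This input cannot be weakened, because it follows from theorem
1: by (\ref{global}), $\Sel(F_{0})[p]$ maps to the dual of $X/(p,T)X$
with kernel of order at most $p$.

The growth formula on which [Sa] relies is now a corollary. Let $F_{n}$
be the layer of degree $p^{n}$ in $F_{\infty}/F_{0}$, and define
$\lambda_{n}$ and $r_{n}$ for $F_{n}$ as $\lambda_{0}$ and $r$ were
defined for $F_{0}$. Write $F_{n}=F_{0}L'$ with $L'/L_{0}$ finite.
Applying theorem 2 over $L'$ and over $F$, and comparing ranks, we get
\[\lambda_{n}+r_{n}-1=p^{n}(\lambda_{0}+r-1).\]

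\begin{center}\underline{\it\large References}\end{center}
{\small
\begin{description}
\setlength{\itemsep}{0pt}
\item[{\rm[Co]}] J. Coates, Infinite descent on elliptic curves with
complex multiplication, in {\it Arithmetic and Geometry I}, Progr.
Math. 35, Birkh\"auser (1983), 107--137.
\item[{\rm[C-G]}] J. Coates and R. Greenberg, Kummer theory for abelian
varieties over local fields, {\it Invent. Math.} 124 (1996), 129--174.
\item[{\rm[C-S]}] J. Coates and R. Sujatha, {\it Galois Cohomology of
Elliptic Curves}, Narosa (2000).
\item[{\rm[Gi]}] R. Gillard, Fonctions $L$ $p$-adiques des corps
quadratiques imaginaires et de leurs extensions ab\'eliennes, {\it J.
reine angew. Math.} 358 (1985), 76--91.
\item[{\rm[Gr]}] R. Greenberg, On the structure of certain Galois
groups, {\it Invent. Math.} 47 (1978), 85--99.
\item[{\rm[H-M]}] Y. Hachimori and K. Matsuno, An analogue of Kida's
formula for the Selmer groups of elliptic curves, {\it J. Algebraic
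Geom.} 8 (1999), 581--601.
\item[{\rm[Ka]}] T. Kataoka, Kida's formula via Selmer complexes,
arXiv:2401.07036.
\item[{\rm[Kl]}] S. Kleine, The vanishing of Iwasawa's $\mu$-invariant
implies the weak Leopoldt conjecture, {\it Doc. Math.} 27 (2022).
\item[{\rm[Mic]}] A. Michel, Une formule de Riemann-Hurwitz pour le
groupe de Selmer d'une courbe elliptique, {\it Ann. Inst. Fourier} 43
(1993), 57--84.
\item[{\rm[Mil]}] J. S. Milne, {\it Arithmetic Duality Theorems},
Academic Press (1986).
\item[{\rm[N-S-W]}] J. Neukirch, A. Schmidt and K. Wingberg, {\it
Cohomology of Number Fields}, second edition, Springer (2008).
\item[{\rm[O-V]}] H. Oukhaba and S. Vigui\'e, On the $\mu$-invariant of
Katz $p$-adic $L$ functions attached to imaginary quadratic fields and
applications, arXiv:1311.3565.
\item[{\rm[Sa]}] A. Saikia, Selmer groups of elliptic curves with
complex multiplication, {\it Canad. J. Math.} 56 (2004), 194--208.
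\item[{\rm[Se]}] J.-P. Serre, {\it Galois Cohomology}, Springer (1997).
\item[{\rm[Wi 1]}] K. Wingberg, Galois groups of number fields generated
by torsion points of elliptic curves, {\it Nagoya Math. J.} 104 (1986),
43--53.
\item[{\rm[Wi 2]}] K. Wingberg, A Riemann-Hurwitz formula for the Selmer
group of an elliptic curve with complex multiplication, {\it Comment.
Math. Helv.} 63 (1988), 587--592.
\end{description}}

\end{document}
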